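\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{remark} \newtheorem{example}[theorem]{Example}}

\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Sbb}{{\mathbb{S}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\cO}{{\mathscr{O}}}
\newcommand{\cS}{{\mathscr{S}}}
\newcommand{\cU}{{\mathscr{U}}}
\newcommand{\csm}{c_{\text{\rm SM}}}
\newcommand{\ualpha}{{\underline\alpha}}
\newcommand{\ubeta}{{\underline\beta}}
\newcommand{\ulambda}{{\underline\lambda}}

\title{Chern classes of Schubert cells, one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Aluffi-Mihalcea formula for the
Chern-Schwartz-MacPherson classes of Schubert cells in a Grassmannian.
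Adding a row to a diagram amounts to subtracting one projective bundle
from another, and the formula then comes down to Pascal's rule.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A complete flag in a vector space $V$ divides the Grassmannian
$G_d(V)$ into {\em Schubert cells\/} $\Sbb(\ualpha)^\circ$, indexed by
partitions $\ualpha=(\alpha_1\ge\dots\ge\alpha_d\ge 0)$. The cell
$\Sbb(\ualpha)^\circ$ has dimension $\sum\alpha_i$, and its closure is
the {\em Schubert variety\/} $\Sbb(\ualpha)$. Throughout, the ground
field is algebraically closed of characteristic~$0$.

Like any constructible set, a cell has a {\em
Chern-Schwartz-MacPherson\/} (`CSM') class in the Chow group of its
closure. Expanding this class in the Schubert basis defines integers
$\gamma_{\ualpha,\ubeta}$:
$$\csm(\Sbb(\ualpha)^\circ)=\sum_{\ubeta}\gamma_{\ualpha,\ubeta}\,
[\Sbb(\ubeta)]\quad,$$
where $\gamma_{\ualpha,\ubeta}=0$ unless $\beta_i\le\alpha_i$ for
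all~$i$. The class of a Schubert variety is the sum of the classes of
its cells. Paolo Aluffi and Leonardo Mihalcea determined all these
integers, and the purpose of this note is to give a simpler proof of
their result.

\begin{theorem}[\cite{AM09}, Theorem~1.1]\label{main}
For all partitions $\ualpha$, $\ubeta$ with at most $d$ parts,
$\gamma_{\ualpha,\ubeta}$ is the coefficient of
$t_1^{\alpha_1}\cdots t_d^{\alpha_d}\,u_1^{\beta_1}\cdots
u_d^{\beta_d}$ in
$$\Gamma_d=
\frac 1{(t_1^d\cdots t_d^1)(u_1^d\cdots u_d^1)}
\prod_{1\le i<j\le d} \frac{(t_i-t_j)(u_i-u_j)}{1-2t_j+t_i t_j}
\prod_{1\le i, j\le d}\frac{1-t_i}{1-t_i(1+u_j)}\ ,$$
the two products being expanded in
$\Zbb[[\underline t,\underline u]]$.
\end{theorem}

We obtain it from a statement which lends itself to induction on~$d$.
Let $\cS$ be the tautological subbundle on $G_d(V)$. For a symmetric
power series $f\in\Zbb[[x_1,\dots,x_d]]$, denote by $f(\cS^\vee)$ its
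value at the Chern roots of $\cS^\vee$, and for a constructible set
$W\subset G_d(V)$ put
$$\langle f,W\rangle=\int f(\cS^\vee)\cap\csm(W)\quad.$$
Next, let
$$n_i=\alpha_i+d-i\quad,\quad
R(x_1,\dots,x_d)=\prod_{1\le i<j\le d}\frac{x_i-x_j}{1+x_i-x_j}
\quad,$$
and let $B_\ualpha:\Zbb[[x_1,\dots,x_d]]\to\Zbb$ be the operation
which replaces powers by binomial coefficients:
$$B_\ualpha\Big(\sum e_{r_1,\dots,r_d}\,x_1^{r_1}\cdots x_d^{r_d}\Big)
=\sum e_{r_1,\dots,r_d}\binom{n_1}{r_1}\cdots\binom{n_d}{r_d}\quad.$$
The sum on the right is finite.

\begin{theorem}\label{binom}
For every symmetric power series $f$,
$$\langle f,\Sbb(\ualpha)^\circ\rangle=B_\ualpha(f\,R)\quad.$$
In particular $\gamma_{\ualpha,\ubeta}=B_\ualpha(s_\ubeta\,R)$, where
$s_\ubeta$ is the Schur polynomial.
\end{theorem}

The second formula is a restatement of \cite{AM09}, Theorem~3.6.

\begin{example}
Take $\ualpha=(2\ge 2)$ and $\ubeta=(1\ge 1)$, so that
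$s_\ubeta=x_1x_2$ and $B_\ualpha(x_1^ax_2^b)=\binom 3a\binom 2b$.
Here $R=z-z^2+z^3-\cdots$, with $z=x_1-x_2$. The value of $B_\ualpha$
on $x_1x_2z^k$ is $3,-4,-3$ for $k=1,2,3$, and $0$ for larger~$k$.
Thus $\gamma_{\ualpha,\ubeta}=3+4-3=4$, as in \cite{AM09},
Example~3.5.
\end{example}

Here is the idea of the proof. Let $H$ be a hyperplane in a space $F$
of dimension $n+1$, and let $U\subset H$ be a $(d-1)$-plane. The
$d$-planes of $F$ meeting $H$ exactly in $U$ form the set
$\Pbb(F/U)\setminus\Pbb(H/U)$. As $U$ varies we get two projective
bundles over $G_{d-1}(H)$. One computation handles both: they
contribute $\binom{n+1}{r+1}$ and $\binom n{r+1}$, and the difference
is the factor $\binom nr$ in $B_\ualpha$. This proves
Theorem~\ref{binom}, and the substitution $x_i=t_i/(1-t_i)$ turns it
into Theorem~\ref{main}.

The proof in \cite{AM09} has four stages. It constructs a
Bott-Samelson resolution of $\Sbb(\ualpha)$ with normal crossing
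boundary (\S\S2.3--2.8); it invokes the expression of CSM classes by
logarithmic tangent bundles (Corollary~3.3); it finds the push-forward
of every monomial in the Chow ring of the resolution
(Proposition~2.12 and Lemma~2.6); and it reaches $\Gamma_d$ through
contour integrals, written out for $d=2$ (Theorem~3.10). These stages
are not needed here. We use the defining properties of CSM classes,
the Segre class and tangent bundle of a projective bundle, classical
Schubert duality, and Cauchy's identity.

Several other computations of these classes are known. Jones
\cite{Jon10} uses Zelevinsky's resolutions and inverts the matrix of
Euler characteristics of their fibers. Aluffi and Mihalcea \cite{AM16}
obtain a recursion in any flag manifold, again from Bott-Samelson
varieties and logarithmic bundles. Rim\'anyi and Varchenko \cite{RV}
identify the equivariant classes with weight functions, by means of an
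interpolation characterization. Building on this, Feh\'er and
Rim\'anyi derive residue formulas for the Schur expansions
(\cite{FR18}, Theorem~11.1); the variable $x/(1+x)$, which is our $t$,
also occurs in their work. These methods give more than
Theorem~\ref{main}, and require more preparation.

The ingredients of our argument have precedents. The two projective
bundles are universal versions of one step of the tower in \cite{AM09}
and of one component of its boundary. Linear combinations of
push-forwards from nonsingular varieties are used to compute CSM
classes in \cite{PP95}, \cite{Jon10} and \cite{ACT}. Transporting
constructible functions and their classes along an incidence
correspondence is the topological Radon transformation studied in
\cite{EOY97}. Lemma~\ref{vrr}, which we prove for completeness, is a
case of Yokura's Verdier-Riemann-Roch formula \cite{Yok99}. In writing
a push-forward as the extraction of a coefficient we follow Darondeau
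and Pragacz \cite{DP}. Our contribution is the recursion in
Proposition~\ref{row}, and the short path from it to $\Gamma_d$.

\section{Schubert cells and projective bundles}\label{cells}

\subsection{Schubert cells}\label{notat}
Fix a complete flag $F_\bullet$, $\dim F_r=r$, in a space $V$ large
enough for the partitions under consideration. The cell
$\Sbb(\ualpha)^\circ$ consists of the $d$-planes $S$ such that
$$S\cap F_{r+1}\ne S\cap F_r\quad\Longleftrightarrow\quad
r\in\{n_1,\dots,n_d\}\quad.$$
The Schur polynomials are
$s_\ubeta=\det[x_i^{\beta_j+d-j}]/\prod_{i<j}(x_i-x_j)$. Giambelli's
formula and the duality theorem (\cite{Ful84}, \S\S14.6--14.7) say
that $\int s_\ubeta(\cS^\vee)\cap[\Sbb(\ulambda)]$ is $1$ if
$\ulambda=\ubeta$ and $0$ otherwise. Hence
\begin{equation}\label{dual}
\gamma_{\ualpha,\ubeta}=\langle s_\ubeta,\Sbb(\ualpha)^\circ\rangle
\quad.
\end{equation}

Let $H\subset F$ be vector spaces of dimensions $n$ and $n+1$, where
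$1\le d\le n+1$. For a constructible set $W\subset G_{d-1}(H)$, define
$$W^+=\{S\in G_d(F)\,|\,S\not\subset H\text{ and }S\cap H\in W\}
\quad.$$
If $H=F_{n_1}$, $F=F_{n_1+1}$ and
$\ualpha'=(\alpha_2\ge\dots\ge\alpha_d)$, then the description of the
cells gives $\Sbb(\ualpha')^\circ\subset G_{d-1}(H)$ and
\begin{equation}\label{plus}
\Sbb(\ualpha)^\circ=(\Sbb(\ualpha')^\circ)^+\quad.
\end{equation}

\subsection{Two projective bundles}\label{bundles}
Let $\cU$ be the tautological subbundle on $G_{d-1}(H)$. For $E=F$ or
$E=H$, consider the bundle of lines
$$P_E=\Pbb(E/\cU)=\{(U,S)\in G_{d-1}(H)\times G_d(F)\,|\,
U\subset S\subset E\}\quad,$$
with projections $p_E$ to $G_{d-1}(H)$ and $q_E$ to $G_d(F)$. A point
$(U,S)$ of $P_F$ lies outside $P_H$ exactly when $S\not\subset H$, and
in this case $U=S\cap H$. Therefore
\begin{equation}\label{bij}
q_F\text{ maps }\ p_F^{-1}(W)\setminus p_H^{-1}(W)\
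\text{ bijectively onto }W^+\quad.
\end{equation}

\subsection{Push-forward}
Given a symmetric series $f\in\Zbb[[x_1,\dots,x_d]]$, define symmetric
series $f_r\in\Zbb[[x_2,\dots,x_d]]$ by
\begin{equation}\label{fr}
f\cdot\prod_{j=2}^d\frac{x_1-x_j}{1+x_1-x_j}
=\sum_{r\ge 0}f_r\,x_1^r\quad.
\end{equation}
We write $[x^a]\,g$ for the coefficient of $x^a$ in $g$, and $T_p$ for
the relative tangent bundle of a projective bundle~$p$.

\begin{lemma}\label{push}
Let $p=p_E$, $q=q_E$ and $m=\dim E$. Then for all
$\eta\in A_*G_{d-1}(H)$,
$$p_*\big(f(q^*\cS^\vee)\,c(T_p)\cap p^*\eta\big)
=\sum_{r\ge 0}\binom m{r+1}\,f_r(\cU^\vee)\cap\eta\quad.$$
\end{lemma}

\begin{proof}
Let $\xi_1=c_1(\cO(1))$, and let $\xi_2,\dots,\xi_d$ be the Chern
roots of $\cU^\vee$. The bundle $E/\cU$ has rank $m-d+1$, and its
total Segre class is $c(\cU)=\prod_{j\ge 2}(1-\xi_j)$. So the
definition of Segre classes (\cite{Ful84}, \S3.1) reads
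$$p_*(\xi_1^a\cap p^*\eta)=c_{a-m+d}(\cU)\cap\eta
=[x_1^{m-1}]\Big(x_1^a\prod_{j=2}^d(x_1-\xi_j)\Big)\cap\eta$$
for all $a\ge 0$. (If the rank is $0$, then $P_E$ is empty,
$G_{d-1}(H)$ is a point, and all three terms vanish.)

Since $q^*\cS/p^*\cU=\cO(-1)$, we have
$f(q^*\cS^\vee)=f(\xi_1,\dots,\xi_d)$. By the Euler sequence
(\cite{Ful84}, B.5.8),
$$c(T_p)=c\big(p^*(E/\cU)\otimes\cO(1)\big)
=\frac{(1+\xi_1)^m}{\prod_{j=2}^d(1+\xi_1-\xi_j)}\quad.$$
Expand the product of these two classes in powers of $\xi_1$, and push
forward each term. By \eqref{fr} the result is
$$[x_1^{m-1}]\Big((1+x_1)^m\sum_{r\ge 0}f_r(\cU^\vee)\,x_1^r\Big)
\cap\eta\quad,$$
and $[x_1^{m-1}]\,(1+x_1)^m x_1^r=\binom m{r+1}$.
\end{proof}

\section{Chern-Schwartz-MacPherson classes}\label{CSM}

\subsection{Chern classes of constructible sets}
Constructible functions are pushed forward along a proper morphism $g$
by the rule $g_*(\one_W)(y)=\chi(W\cap g^{-1}(y))$. MacPherson's
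theorem (\cite{Mac74}, \cite{Ful84}, Example~19.1.7; see \cite{Ken90}
for general fields of characteristic~$0$) provides homomorphisms $c_*$
from constructible functions to Chow groups such that
\begin{itemize}
\item $c_*g_*=g_*c_*$ for every proper morphism $g$;
\item $c_*(\one_Y)=c(TY)\cap[Y]$ for $Y$ nonsingular and complete.
\end{itemize}
By definition, $\csm(W)=c_*(\one_W)$. The first property and the
projection formula show that $\langle f,W\rangle$ does not change when
the ambient vector space is enlarged.

\begin{lemma}[cf.~\cite{Yok99}]\label{vrr}
Let $p:P\to X$ be a projective bundle over a projective variety, and
let $\varphi$ be a constructible function on $X$. Then
$$c_*(\varphi\circ p)=c(T_p)\cap p^*c_*(\varphi)\quad.$$
\end{lemma}

\begin{proof}
By resolution of singularities and induction on the dimension of the
support, $\varphi$ is an integer combination of functions $g_*\one_Y$,
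with $g:Y\to X$ and $Y$ nonsingular and projective. So assume
$\varphi=g_*\one_Y$. The variety $Y'=Y\times_XP$ is nonsingular; let
$p':Y'\to Y$ and $g':Y'\to P$ be its projections. The fiber of $g'$
over $z$ is the fiber of $g$ over $p(z)$, so
$\varphi\circ p=g'_*\one_{Y'}$. Thus
\begin{align*}
c_*(\varphi\circ p)
&=g'_*\big(c({g'}^*T_p)\cap{p'}^*(c(TY)\cap[Y])\big)\\
&=c(T_p)\cap p^*g_*(c(TY)\cap[Y])=c(T_p)\cap p^*c_*(\varphi)\quad,
\end{align*}
by the projection formula and the identity $g'_*{p'}^*=p^*g_*$
(\cite{Ful84}, Proposition~1.7).
\end{proof}

\subsection{Adding a row}
We return to the notation of \S\ref{cells}.

\begin{prop}\label{row}
For every constructible set $W\subset G_{d-1}(H)$,
$$\langle f,W^+\rangle=\sum_{r\ge 0}\binom nr\langle f_r,W\rangle
\quad.$$
\end{prop}

\begin{proof}
By \eqref{bij},
$$\one_{W^+}={q_F}_*(\one_W\circ p_F)-{q_H}_*(\one_W\circ p_H)\quad.$$
Apply $c_*$, cap with $f(\cS^\vee)$, and take degrees. By the
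projection formula and Lemmas~\ref{vrr} and~\ref{push}, the term
indexed by $E$ gives
$$\int f(q_E^*\cS^\vee)\,c(T_{p_E})\cap p_E^*\csm(W)
=\sum_{r\ge 0}\binom{\dim E}{r+1}\langle f_r,W\rangle\quad.$$
The statement follows, since
$\binom{n+1}{r+1}-\binom n{r+1}=\binom nr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{binom}]
For $d=0$ the cell is a point, $f$ is an integer, and both sides
equal~$f$. Let $d\ge 1$. The integers attached to $\ualpha'$ are
$n_2,\dots,n_d$, and we let $B_{\ualpha'}$ act on the variables
$x_2,\dots,x_d$. By \eqref{plus}, Proposition~\ref{row} and induction,
\begin{align*}
\langle f,\Sbb(\ualpha)^\circ\rangle
&=\sum_{r\ge 0}\binom{n_1}r
B_{\ualpha'}\big(f_r\,R(x_2,\dots,x_d)\big)\\
&=B_\ualpha\Big(\sum_{r\ge 0}f_r\,x_1^r\,R(x_2,\dots,x_d)\Big)\quad.
\end{align*}
This equals $B_\ualpha(f\,R)$, by \eqref{fr}. The formula for
$\gamma_{\ualpha,\ubeta}$ follows from \eqref{dual}.
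\end{proof}

\subsection{Generating function}
Only a change of variables remains.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $x_i=t_i/(1-t_i)$. Then
$$\frac{t_i-t_j}{1-2t_j+t_it_j}=\frac{x_i-x_j}{1+x_i-x_j}\quad,\quad
\frac{1-t_i}{1-t_i(1+u_j)}=\frac 1{1-x_iu_j}\quad.$$
So the coefficient in the statement is that of
$\prod_i t_i^{n_i+1}u_i^{\beta_i+1+d-i}$ in
$$R(\underline x)\,\frac{\prod_{i<j}(u_i-u_j)}{\prod_{i,j}(1-x_iu_j)}
=R(\underline x)\sum_{\ulambda}s_\ulambda(\underline x)\,
\det\big[u_i^{\lambda_j+d-j}\big]\quad.$$
The equality is Cauchy's identity (\cite{Mac95}, I.(4.3)), with
$\ulambda$ ranging over partitions with at most $d$ parts. The required
exponents of $u_1,\dots,u_d$ decrease strictly, so they occur only in
the diagonal term of the determinant with $\lambda_i=\beta_i+1$. For
this partition $s_\ulambda=x_1\cdots x_d\,s_\ubeta$, and we are left
with
$$[t_1^{n_1+1}\cdots t_d^{n_d+1}]\,
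\big(x_1\cdots x_d\,s_\ubeta(\underline x)\,R(\underline x)\big)
\quad.$$
Since $[t^{n+1}]\,(t/(1-t))^{r+1}=\binom nr$, this number is
$B_\ualpha(s_\ubeta\,R)$. By Theorem~\ref{binom}, it equals
$\gamma_{\ualpha,\ubeta}$.
\end{proof}

\subsection{Determinant form}
Aluffi and Mihalcea also state their result as a sum of binomial
determinants. This version follows from Theorem~\ref{binom} as well.

\begin{corol}[\cite{AM09}, Theorem~3.8]
For integers $\ell^k_i\ge 0$, $1\le k<i\le d$, put
$L_i=\sum_{j>i}\ell^i_j$ and $M_i=\sum_{k<i}\ell^k_i$. Then
$$\gamma_{\ualpha,\ubeta}=\sum\det\left[
\binom{\alpha_i-L_i}{\beta_j+i-j+M_i-L_i}\right]_{1\le i,j\le d}
\quad,$$
summed over all choices with $L_i\le\alpha_{i+1}$ for $1\le i<d$.
\end{corol}

\begin{proof}
We have $\binom nr=[x^n]\,(1+x)^nx^r$, and
$$\frac{(1+x_i)^{n_i}}{\prod_{j>i}(1+x_i-x_j)}
=\sum_{L\ge 0}(1+x_i)^{\alpha_i-L}\,h_L(x_{i+1},\dots,x_d)\quad,$$
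where $h_L=s_{(L)}$ is the sum of all monomials of degree $L$. Thus
Theorem~\ref{binom} says that $\gamma_{\ualpha,\ubeta}$ is the
coefficient of $x_1^{n_1}\cdots x_d^{n_d}$ in
$$\det\big[x_i^{\beta_j+d-j}\big]\,\prod_{i=1}^d\,
\sum_{L_i\ge 0}(1+x_i)^{\alpha_i-L_i}\,h_{L_i}(x_{i+1},\dots,x_d)
\quad.$$
Fix $i<d$. The determinant is divisible by
$\prod_{i<j<k\le d}(x_j-x_k)$. The product of this polynomial with
$h_{L_i}(x_{i+1},\dots,x_d)$ is an alternant, each of whose monomials
contains $x_j^{L_i+d-i-1}$ for some $j>i$. If $L_i>\alpha_{i+1}$, this
exponent exceeds $n_{i+1}\ge n_j$, so such terms may be dropped.

Now write each remaining $h_{L_i}$ as the sum of the monomials
$\prod_{j>i}x_j^{\ell^i_j}$, and move the factor
$x_i^{M_i}(1+x_i)^{\alpha_i-L_i}$ into the $i$-th row of the
determinant. That row involves only $x_i$, so we may extract
coefficients row by row. As $\alpha_i-L_i\ge 0$, the entries become
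\[
[x_i^{n_i}]\,x_i^{\beta_j+d-j+M_i}(1+x_i)^{\alpha_i-L_i}
=\binom{\alpha_i-L_i}{\beta_j+i-j+M_i-L_i}\quad.\qedhere
\]
\end{proof}

\begin{thebibliography}{EOY97}

\bibitem[AM09]{AM09}
P.~Aluffi and L.~C. Mihalcea.
\newblock Chern classes of Schubert cells and varieties.
\newblock {\em J. Algebraic Geom.}, 18:63--100, 2009.
\newblock Numbering refers to the 2006 preprint, arXiv:math/0607752.

\bibitem[AM16]{AM16}
P.~Aluffi and L.~C. Mihalcea.
\newblock Chern-Schwartz-MacPherson classes for Schubert cells in flag
manifolds.
\newblock {\em Compos. Math.}, 152:2603--2625, 2016.

\bibitem[ACT]{ACT}
D.~Anderson, L.~Chen, and N.~Tarasca.
\newblock Motivic classes of degeneracy loci and pointed Brill-Noether
varieties.
\newblock arXiv:2010.05928.

\bibitem[DP]{DP}
L.~Darondeau and P.~Pragacz.
\newblock Gysin maps, duality and Schubert classes.
\newblock arXiv:1602.01983.

\bibitem[EOY97]{EOY97}
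L.~Ernstr\"om, T.~Ohmoto, and S.~Yokura.
\newblock On topological Radon transformations.
\newblock {\em J. Pure Appl. Algebra}, 120:235--254, 1997.

\bibitem[FR18]{FR18}
L.~M. Feh\'er and R.~Rim\'anyi.
\newblock Chern-Schwartz-MacPherson classes of degeneracy loci.
\newblock {\em Geom. Topol.}, 22:3575--3622, 2018.
\newblock Numbering refers to arXiv:1706.05753.

\bibitem[Ful84]{Ful84}
W.~Fulton.
\newblock {\em Intersection theory}.
\newblock Springer-Verlag, Berlin, 1984.

\bibitem[Jon10]{Jon10}
B.~F. Jones.
\newblock Singular Chern classes of Schubert varieties via small
resolution.
\newblock {\em Int. Math. Res. Not.}, 2010.
\newblock arXiv:0804.0202.

\bibitem[Ken90]{Ken90}
G.~Kennedy.
\newblock MacPherson's Chern classes of singular algebraic varieties.
\newblock {\em Comm. Algebra}, 18:2821--2839, 1990.

\bibitem[Mac95]{Mac95}
I.~G. Macdonald.
\newblock {\em Symmetric functions and Hall polynomials}.
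\newblock Second edition, Oxford University Press, 1995.

\bibitem[Mac74]{Mac74}
R.~D. MacPherson.
\newblock Chern classes for singular algebraic varieties.
\newblock {\em Ann. of Math. (2)}, 100:423--432, 1974.

\bibitem[PP95]{PP95}
A.~Parusi\'nski and P.~Pragacz.
\newblock Chern-Schwartz-MacPherson classes and the Euler
characteristic of degeneracy loci and special divisors.
\newblock {\em J. Amer. Math. Soc.}, 8:793--817, 1995.

\bibitem[RV]{RV}
R.~Rim\'anyi and A.~Varchenko.
\newblock Equivariant Chern-Schwartz-MacPherson classes in partial
flag varieties: interpolation and formulae.
\newblock arXiv:1509.09315.

\bibitem[Yok99]{Yok99}
S.~Yokura.
\newblock On a Verdier-type Riemann-Roch for Chern-Schwartz-MacPherson
class.
\newblock {\em Topology Appl.}, 94:315--327, 1999.

\end{thebibliography}
\end{document}
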